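\documentclass[11pt,reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Regularity obstructions via the support function]{Regularity obstructions for the arrival time via the support function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
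Huang and Zhu proved that, in every dimension and for every possible leading term, uncountably many arrival time functions of convex mean curvature flows fail to be smooth. In the plane they need not be $C^{25}$. We give a short, self-contained proof of the full theorem.

The proof uses the support function throughout. For curves its equation is quadratic and the obstruction is an explicit product. In all dimensions, the required flows come from the implicit function theorem on a cylinder.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Under mean curvature flow, the boundary of a smooth bounded convex domain $\Omega\subset\RR^{n+1}$ moves inward and passes through each point of $\Omega$ exactly once. The moment $U(x)$ at which it reaches $x$ is called the arrival time. By the work of Chen--Giga--Goto \cite{cgg} and Evans--Spruck \cite{es}, $U$ is the viscosity solution of
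\begin{equation}\label{eq:arrival}
\begin{cases}
|DU|\,\mathrm{div}\Big(\dfrac{DU}{|DU|}\Big)=-1 & \text{in }\Omega,\\
U=0 & \text{on }\partial\Omega .
\end{cases}
\end{equation}
This function is smooth except possibly at its maximum point, where the flow disappears. We place that point at the origin and write $T_0=U(0)$.

\subsection{Regularity background}

Convex flows shrink to round points \cite{gh,hu84}, and Huisken \cite{hu93} showed that $U$ is $C^2$. For curves, Kohn and Serfaty \cite{ks} improved this to $C^3$. For $n\ge2$, \v{S}e\v{s}um \cite{se} found examples that are not $C^3$. Strehlke \cite{str} then proved that, unless $\Omega$ is a ball,
\begin{equation}\label{eq:expansion}
U(x)=T_0-\frac{|x|^2}{2n}+|x|^{\frac{k(k-1)}{n}}H_k(x)+o\Big(|x|^{\frac{k(k-1)}{n}+k}\Big)
\end{equation}
for a nonzero homogeneous harmonic polynomial $H_k$ of some degree $k\ge2$, and that every such $H_k$ occurs.

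If $k(k-1)/n$ is even, as it always is for curves, the displayed terms in \eqref{eq:expansion} are polynomials and say nothing against smoothness. Huang and Zhu \cite{hz1} discovered that smoothness can nevertheless fail at a later order. In \cite{hz2} they also proved that $U$ is always $C^{24,\alpha}$ in the plane, for all $\alpha<1$, and that only a logarithmic term of degree $25$ can prevent $C^{25}$ regularity.

\subsection{Main results}

The purpose of this paper is to give a simpler proof of the following two theorems of \cite{hz1}.

\begin{theorem}[Huang--Zhu]\label{thm:plane}
There is a bounded convex domain in $\RR^2$ whose arrival time is not $C^{25}$.
\end{theorem}

This is the case $n=1$, $k=2$ of the general statement. As in \cite{hz1}, two arrival times are \emph{asymptotically distinct} if they cannot be made to agree by rigid motions, addition of constants, parabolic rescalings and restriction to superlevel sets.

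\begin{theorem}[Huang--Zhu]\label{thm:main}
Let $n\ge1$ and $k\ge2$, and let $H_k\neq0$ be a homogeneous harmonic polynomial of degree $k$ on $\RR^{n+1}$. If $n=1$, put $N=(k^2+k-1)^2$. If $n\ge2$, put $N=\lceil j+j(j-1)/n\rceil$, where $j$ is the least integer with $j\ge k$ and $j(j-1)/(2n)\notin\ZZ$. Then there are uncountably many pairwise asymptotically distinct arrival times, each on a smooth bounded convex domain, that satisfy \eqref{eq:expansion} and are not $C^N$ in any neighborhood of $0$.
\end{theorem}

None of the results of \cite{hz1,hz2,se,str} is used in the proof. For some $k$ the argument also lowers the planar value of $N$; see Remark \ref{rem:better}.

\subsection{Strategy and ingredients}

The proof in \cite{hz1} derives compatibility conditions for the Taylor coefficients of $U$, translates them into conditions on a graph over the sphere, and violates them by an iterated stable manifold construction. We work with a single unknown, the rescaled support function $u$, in three steps.

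\emph{(1) Regularity gives an expansion.} If $U$ is $C^N$, then $u$ has a polynomial expansion in the scale $s=\sqrt{2n(T_0-t)}$, with a parity constraint. We never need its coefficients, so no equation has to be translated from one unknown to another.

\emph{(2) A quadratic equation.} For curves, $u$ solves $Au+Bu+Au\,Bu=0$, where $A$ and $B$ act diagonally on monomials. The resonance among the frequencies $k$, $k+1$, $k^2+k-2$, and the use of complex monomials to detect it, are due to Huang and Zhu \cite[Section 4]{hz1}. In our variables its coefficient takes a few lines to compute. The other terms of the obstruction can be ignored, because we only need one point where a nonzero polynomial does not vanish. As in the Poincar\'e--Dulac theory of ordinary differential equations, the resonance then produces a logarithm.

\emph{(3) Correction of approximate solutions.} We cut off an approximate solution and correct it on the whole cylinder $\RR\times\Sn$, where the linearized operator is an invertible Fourier multiplier. Exponential weights on cylinders are classical \cite{lm}, as is the construction of solutions with prescribed behavior at an isolated singularity \cite{chs}. The principle that approximate solutions of high order lie near exact ones appears, for the Yamabe equation, in Han--Li \cite{hl}. Here this step replaces the stable manifold constructions of \cite{str} and \cite[Section 6]{hz1}.

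For $n\ge2$ we keep the parity argument of \cite[Section 7]{hz1}. A single numerical invariant then separates uncountably many examples in all dimensions, with no appeal to backward uniqueness.

\subsection*{Disclosure of AI tools} This paper, including its proofs, was written by an AI model.

\section{Preliminaries and setup}\label{sec:setup}

\subsection{The support function}

Let $\Sn$ be the unit sphere, with connection $\nabla$. We use the following standard facts (see \cite{an}). If $h\in C^4(\Sn)$ and $\nabla^2h+hI>0$, then $h$ is the support function of a convex body. The boundary point with outer normal $\theta$ is $h\theta+\nabla h$, and the principal radii there are the eigenvalues of $\nabla^2h+hI$. A family of such boundaries moves by mean curvature exactly when $\partial_th=-\tr(\nabla^2h+hI)^{-1}$.

Substitute $t=T_0-s^2/(2n)$ and $h=s(1+u(s,\theta))$, and set
\[
Au=u+s\partial_su,\qquad Bu=\nabla^2u+uI .
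\]
The flow equation becomes
\begin{equation}\label{eq:F}
\cF(u):=1+Au-\tfrac1n\tr(I+Bu)^{-1}=0 .
\end{equation}
Its linearization at $0$ is $L=A+\frac1n\tr B=s\partial_s+2+\frac1n\Delta$. Let $E_l$ be the space of spherical harmonics of degree $l$. For $Y\in E_l$,
\begin{equation}\label{eq:dl}
L(s^dY)=(d-d_l)s^dY,\qquad\text{where}\quad d_l=l+\frac{l(l-1)}{n}-2 .
\end{equation}
The numbers $d_l$ increase with $l$, and $d_l>0$ for $l\ge2$.

\subsection{Function spaces}

Put $\tau=-\log s$ and fix an integer $r>\frac{n+1}{2}+4$. Let $W$ be the Sobolev space $H^r(\RR\times\Sn)$ in the variables $(\tau,\theta)$, for functions or for tensor fields. It is a Banach algebra and embeds in the space of bounded $C^4$ fields. Let $X$ be the Banach space of functions $w$ with $w,\partial_\tau w,\nabla^2w\in W$.

For $\sigma\ge0$, we write $f\in W_\sigma$ if $s^{-\sigma}f\in H^r((T,\infty)\times\Sn)$ for some $T$. We write $w\in X_\sigma$ if $w,\partial_\tau w,\nabla^2w\in W_\sigma$. These classes shrink as $\sigma$ grows, and have the following properties.
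\begin{itemize}
\item Elements of $W_\sigma$, and their first derivatives in $(\tau,\theta)$, are $o(s^\sigma)$ uniformly as $s\to0$.
\item If $\phi$ is smooth on $\Sn$ and $p\ge0$ is an integer, then $s^d(\log s)^p\phi\in X_\sigma$ for all $\sigma<d$.
\item $W_\sigma W_{\sigma'}\subset W_{\sigma+\sigma'}$. If $\beta\in W_\sigma$ is a field of endomorphisms, then $(I+\beta)^{-1}-I\in W_\sigma$ by the Neumann series.
\end{itemize}

\begin{definition}
An \emph{admissible solution} is a function $u$ that lies in $X_\varepsilon$ for some $\varepsilon>0$ and solves \eqref{eq:F} for all small $s>0$.
\end{definition}

If $u$ is admissible, then so is $u(\lambda s,R\theta)$ for all $\lambda>0$ and $R\in O(n+1)$.

\subsection{The associated arrival time}

Let $u$ be admissible. Choose $s_0>0$ so that \eqref{eq:F} holds, $1+Au>0$ and $I+Bu>0$ for $0<s\le 2s_0$. Then $h=s(1+u)$ is the support function of a convex body $K_s$, whose boundary point with normal $\theta$ is $s\,y(s,\theta)$, where
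\begin{equation}\label{eq:y}
y(s,\theta)=(1+u)\theta+\nabla u=\theta+o(1)\qquad\text{as }s\to0 .
\end{equation}
The boundaries $\partial K_s$ form a classical mean curvature flow, which is smooth by interior parabolic regularity. Since $\partial_sh=1+Au>0$ and $h\to0$, they foliate $K_{s_0}\setminus\{0\}$. Hence the arrival time of $\Omega=\operatorname{int}K_{s_0}$ is given by
\[
U=T_0-\frac{s^2}{2n}\ \text{ on }\partial K_s,\qquad U(0)=T_0=\frac{s_0^2}{2n}.
\]
We call $U$ the arrival time of $u$. Decreasing $s_0$ only restricts $U$ and subtracts a constant.

\section{From regularity to asymptotics}\label{sec:corr}

This section contains the two facts that relate $U$ to $u$. The first identifies the leading term.

\begin{lemma}\label{lem:leading}
Let $u$ be an admissible solution such that, uniformly on $\Sn$,
\begin{equation}\label{eq:lead}
u=n\,s^{d_k}H_k(\theta)+o(s^{d_k}).
\end{equation}
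Then its arrival time satisfies \eqref{eq:expansion}.
\end{lemma}

\begin{proof}
Let $x=s\,y(s,\theta)$ and $\omega=x/|x|$. By the definition of the support function,
\[
s(1+u(s,\theta))=x\cdot\theta\le|x|=x\cdot\omega\le s(1+u(s,\omega)).
\]
By \eqref{eq:y}, $\omega-\theta\to0$ uniformly. So $|x|=s\big(1+ns^{d_k}H_k(\omega)+o(s^{d_k})\big)$, and therefore
\[
T_0-U(x)=\frac{s^2}{2n}=\frac{|x|^2}{2n}-|x|^{d_k+2}H_k(\omega)+o(|x|^{d_k+2}).
\]
This is \eqref{eq:expansion}, because $d_k+2=k+k(k-1)/n$.
\end{proof}

The second is a necessary condition for regularity.

\begin{definition}
A function $u(s,\theta)$ is \emph{$N$-regular} if for each $\theta\in\Sn$ there is a polynomial $p$ such that, for both signs,
\[
u(s,\pm\theta)=p(\pm s)+o(s^{N-2})\qquad\text{as }s\downarrow0 .
\]
\end{definition}

The $N$-regular functions form a vector space that contains every $o(s^{N-2})$ function.

\begin{proposition}\label{prop:regular}
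Let $N\ge3$. If the arrival time of an admissible solution $u$ is $C^N$ near $0$, then $u$ is $N$-regular.
\end{proposition}

\begin{proof}
The function $V=2n(T_0-U)$ equals $s^2$ on $\partial K_s$, so $V(x)=|x|^2+o(|x|^2)$ by \eqref{eq:y}. For $|\eta|<2$ and small $s$ of either sign, set
\begin{align*}
g(s,\eta)&=s^{-2}V(s\eta)=\int_0^1(1-\zeta)\,D^2V(\zeta s\eta)(\eta,\eta)\,d\zeta,\\
P(s,\eta)&=s^{-1}DV(s\eta)=\int_0^1D^2V(\zeta s\eta)\,\eta\,d\zeta .
\end{align*}
The integrals show that $g$ and $P$ are $C^{N-2}$ across $s=0$, where they equal $|\eta|^2$ and $2\eta$. Thus $\Psi=\sqrt g\,P/|P|$ is $C^{N-2}$ near $\{0\}\times\Sn$, and
\[
\Psi(0,\eta)=\eta,\qquad \Psi(-s,-\eta)=-\Psi(s,\eta).
\]
For small $s>0$, the point $s\,y(s,\theta)$ lies on $\{V=s^2\}$ and has outer normal $\theta$. Hence $\Psi(s,y(s,\theta))=\theta$ for every $\theta$.

Now fix $\theta$. By the implicit function theorem, the solutions of $\Psi(s,\eta)=\theta$ near $(0,\theta)$ form a $C^{N-2}$ curve $\eta=\gamma(s)$. For small $s>0$, both $(s,y(s,\theta))$ and $(-s,-y(s,-\theta))$ are such solutions. Therefore $\gamma(\pm s)=\pm y(s,\pm\theta)$, and
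\[
u(s,\pm\theta)=\gamma(\pm s)\cdot\theta-1 .
\]
Take for $p$ the Taylor polynomial of $\gamma\cdot\theta-1$ of degree $N-2$.
\end{proof}

\section{The planar obstruction}\label{sec:obstruction}

In this section $n=1$ and $\theta$ is the angle. Then $Bu=u_{\theta\theta}+u$, $L=A+B$, and
\[
\cG(u):=(1+Bu)\cF(u)=Lu+Au\,Bu .
\]
Our goal is an approximate solution that contains a logarithm.

\begin{proposition}\label{prop:log}
Let $k\ge2$ and $m=k^2+k-1$. There are an integer $l$ with $k<l\le m$, nonzero functions $Y_k\in E_k$ and $Y_l\in E_l$, and a real polynomial $v=s^{d_k}Y_k+O(s^{d_k+1})$ in $s$ and $e^{\pm i\theta}$, such that
\[
\tilde v=v-s^{d_l}(\log s)\,Y_l\qquad\text{satisfies}\qquad \cF(\tilde v)\in W_{d_l+1/2}.
\]
\end{proposition}

\subsection{The recursion}

On the monomial $s^de^{il\theta}$, with $d\ge1$ and $l\in\ZZ$, the operators $A$, $B$, $L$ act as multiplication by $1+d$, $1-l^2$, $d-l^2+2$. We call the monomial \emph{resonant} if $L$ kills it. The resonant monomials are
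\[
\phi_l=s^{l^2-2}e^{il\theta}\quad(|l|\ge2),\qquad\text{and}\qquad A\phi_l=-B\phi_l=\alpha_l\phi_l,\quad\alpha_l=l^2-1 .
\]
Let $(a,b,c)=(-k,\,k+1,\,k^2+k-2)$. Then $k<b<c$ and
\begin{equation}\label{eq:abc}
a+b+c=m,\qquad ab+bc+ca=-2 .
\end{equation}
It follows that $a^2+b^2+c^2-6=m^2-2$, that is, $\phi_a\phi_b\phi_c=\phi_m$.

Given $z=(z_a,z_b,z_c)\in\CC^3$, we define $v=v_1+\dots+v_{d_m}$, where $v_d$ is $s^d$ times a trigonometric polynomial, by two rules:
\begin{itemize}
\item the resonant part of $v$ is $2\re(z_a\phi_a+z_b\phi_b+z_c\phi_c)$;
\item $Lv_d$ cancels the nonresonant part of $\sum_{d'+d''=d}Av_{d'}\,Bv_{d''}$.
\end{itemize}
These rules determine $v_1,v_2,\dots$ in turn. By induction, $v$ is real and depends polynomially on $z,\bar z$. As a polynomial in $z,\bar z$ it has no constant term, and its linear part is its resonant part. Moreover $v=2\re(z_a\phi_a)+O(s^{d_k+1})$. By construction,
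\begin{equation}\label{eq:residual}
\cG(v)=\sum_{l=2}^m2\re\big(Q_l(z)\,\phi_l\big)+s^{d_m+1}\cdot(\text{a polynomial in }s,e^{\pm i\theta}),
\end{equation}
where $Q_l$, the coefficient of $\phi_l$ in $Av\,Bv$, is a polynomial in $z,\bar z$. Since $Av\,Bv=O(s^{2d_k})$, we have $Q_l=0$ for $l\le k$.

\subsection{The resonant coefficient}

\begin{lemma}\label{lem:coefficient}
The coefficient of $z_az_bz_c$ in $Q_m$ is
\[
-\frac{2m\,abc\,\alpha_a\alpha_b\alpha_c}{(1+ab)(1+bc)(1+ca)}\neq0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:abc}, $ab+2=-c(a+b)$. Hence
\begin{align*}
L(\phi_a\phi_b)&=-2(1+ab)\,\phi_a\phi_b,\\
(A-B)(\phi_a\phi_b)&=\big(2(a+b)^2-2(ab+2)\big)\phi_a\phi_b=2m(a+b)\,\phi_a\phi_b .
\end{align*}
The coefficient of $z_az_b$ in $Av\,Bv$ is $-2\alpha_a\alpha_b\phi_a\phi_b$. It is nonresonant since $|ab|>1$, and its degree in $s$ is less than $d_m$. So the coefficient of $z_az_b$ in $v$ is
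\[
\psi_{ab}=-\frac{\alpha_a\alpha_b}{1+ab}\,\phi_a\phi_b .
\]
The same formulas hold after cyclic permutation of $a,b,c$. Thus the coefficient of $z_az_bz_c$ in $Av\,Bv$ is
\begin{align*}
\sum_{\rm cyc}\big(A\psi_{ab}\,B\phi_c+B\psi_{ab}\,A\phi_c\big)
&=-\sum_{\rm cyc}\alpha_c\phi_c\,(A-B)\psi_{ab}\\
&=2m\,\alpha_a\alpha_b\alpha_c\,\phi_m\sum_{\rm cyc}\frac{a+b}{1+ab}.
\end{align*}
Put the last sum over the denominator $(1+ab)(1+bc)(1+ca)$. By \eqref{eq:abc}, $(1+bc)(1+ca)=abc^2-ab-1$, so the numerator is
\[
\sum_{\rm cyc}\big[abc\cdot c(a+b)-ab(m-c)-(a+b)\big]=-4abc+(2m+3abc)-2m=-abc .\qedhere
\]
\end{proof}

\begin{remark}
For $k=2$ we have $(a,b,c)=(-2,3,4)$ and the coefficient is $17280/91$. For every $k$ it agrees, up to sign, with the constant that \cite[Section 4]{hz1} obtains from the Taylor series of $U$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:log}]
By Lemma \ref{lem:coefficient}, $z_aQ_m$ is a nonzero polynomial in $z,\bar z$. Fix $z\in\CC^3$ where it does not vanish, and let $l$ be the least index with $Q_l(z)\ne0$. Then $k<l\le m$. Set
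\[
Y_k=2\re(z_ae^{-ik\theta}),\qquad Y_l=2\re(Q_l(z)e^{il\theta}).
\]
The lowest term in \eqref{eq:residual} is $s^{d_l}Y_l=L\big(s^{d_l}(\log s)Y_l\big)$. Replacing $v$ by $\tilde v$ removes this term, and changes $Av\,Bv$ only by terms divisible by $s^{d_l+d_k}$. So $\cG(\tilde v)$ is a finite linear combination of terms $s^d(\log s)^pe^{iq\theta}$ with $d\ge d_l+1$, and it lies in $W_{d_l+1/2}$. The same holds for $\cF(\tilde v)=(1+B\tilde v)^{-1}\cG(\tilde v)$.
\end{proof}

\section{Prescribing asymptotics}\label{sec:prescribe}

We return to arbitrary $n\ge1$. All of our flows come from the following result.

\begin{proposition}\label{prop:correct}
Let $\varepsilon,\sigma>0$ with $\sigma\notin\{d_0,d_1,\dots\}$. If $v\in X_\varepsilon$ and $\cF(v)\in W_\sigma$, then there is an admissible solution $u$ with $u-v\in X_\sigma$. In particular, $u=v+o(s^\sigma)$.
\end{proposition}

\begin{proof}
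Define
\[
\Phi(w;f,\beta,\rho)=f+(A+\sigma)w+\tfrac1n\tr\big[(I+\beta+\rho Bw)^{-1}\,Bw\,(I+\beta)^{-1}\big].
\]
The matrix identity $M^{-1}-(M+M')^{-1}=(M+M')^{-1}M'M^{-1}$ gives
\begin{equation}\label{eq:difference}
s^{-\sigma}\cF(v+s^\sigma w)=\Phi\big(w;\,s^{-\sigma}\cF(v),\,Bv,\,s^\sigma\big).
\end{equation}
The operators $A$ and $B$ are bounded from $X$ to the Banach algebra $W$. By the Neumann series, $\Phi$ is a smooth map from a neighborhood of the origin in $X\times W\times W\times W$ to $W$. Also $\Phi(w;0,0,0)=(L+\sigma)w$.

We claim that $L+\sigma:X\to W$ is an isomorphism. Take the Fourier transform in $\tau$ and expand in spherical harmonics. Then $L+\sigma$ becomes multiplication by $\sigma-d_l-i\xi$. Since $\sigma\ne d_l$ and $d_l\sim l^2/n$,
\[
|\sigma-d_l-i\xi|\ge C^{-1}(1+l^2+|\xi|)\qquad\text{for all }l\ge0,\ \xi\in\RR .
\]
By Plancherel's theorem, for each $f\in W$ the equation $(L+\sigma)w=f$ has a unique solution $w\in W$, and $w,\partial_\tau w,\Delta w$ are bounded in $W$ by $C\|f\|_W$. The elliptic estimate on $\Sn$, applied for each $\tau$, then bounds $\nabla^2w$ in $W$. This proves the claim.

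By the implicit function theorem, $\Phi(w;f,\beta,\rho)=0$ has a solution $w\in X$ whenever $f,\beta,\rho$ are small in $W$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and take
\[
(f,\beta,\rho)=\chi(\tau-T)\cdot\big(s^{-\sigma}\cF(v),\,Bv,\,s^\sigma\big).
\]
The three fields in parentheses lie in $W_0$, so $f,\beta,\rho\to0$ in $W$ as $T\to\infty$. For large $T$ we therefore obtain a solution $w$. By \eqref{eq:difference}, $u=v+s^\sigma w$ solves \eqref{eq:F} for $\tau>T+1$.
\end{proof}

As a consequence, one mode can be added to any solution. In the graph parametrization this is proved in \cite[Section 6]{hz1}, and in \cite{str} when $u=0$.

\begin{corollary}\label{cor:mode}
Let $u$ be an admissible solution, $l\ge2$ and $Y\in E_l$. Then there is an admissible solution $\tilde u=u+s^{d_l}Y+o(s^{d_l})$, with the error uniform on $\Sn$.
\end{corollary}

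\begin{proof}
Choose $0<\varepsilon<\min\{d_l,\,d_{l+1}-d_l\}$ with $u\in X_\varepsilon$. Then $v=u+s^{d_l}Y\in X_\varepsilon$. The identity \eqref{eq:difference} is algebraic and holds for any exponent. Together with $\cF(u)=0$ and $(L+d_l)Y=0$, it gives
\[
s^{-d_l}\cF(v)=\tfrac1n\tr\big[(I+Bv)^{-1}\,BY\,(I+Bu)^{-1}-BY\big].
\]
Both inverses lie in $I+W_\varepsilon$, so the right side is in $W_\varepsilon$. Apply Proposition \ref{prop:correct} with $\sigma=d_l+\varepsilon$.
\end{proof}

\section{Construction of the examples}\label{sec:proof}

Fix $n,k,H_k,N$ as in Theorem \ref{thm:main}. Note that $N-2=d_m$ for $n=1$, with $m=k^2+k-1$, and $N-2=\lceil d_j\rceil$ for $n\ge2$. In both cases $N-2\ge d_k>0$. We first find one example, and then deduce that there are uncountably many.

\begin{proposition}\label{prop:one}
There is an admissible solution that satisfies \eqref{eq:lead} and is not $N$-regular.
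\end{proposition}

\subsection{Curves, $n=1$}

Take $\tilde v$ from Proposition \ref{prop:log}. It lies in $X_1$, and $d_l+\frac12$ is not an integer. So Proposition \ref{prop:correct} gives an admissible solution
\[
u=v-s^{d_l}(\log s)\,Y_l+o(s^{d_l}),\qquad d_k<d_l\le N-2 .
\]
Here $v$ is a polynomial in $s$, and no polynomial equals $s^{d_l}\log s+o(s^{d_l})$. Looking at a point where $Y_l\ne0$, we see that $u$ is not $N$-regular.

The leading term of $u$ is $s^{d_k}Y_k$ with $Y_k\ne0$. Replacing $u$ by $u(\lambda s,\theta+\theta_0)$ turns $Y_k$ into $\lambda^{d_k}Y_k(\theta+\theta_0)$, and does not affect $N$-regularity. Every nonzero element of $E_k$ has this form, so we can arrange \eqref{eq:lead}. This proves Proposition \ref{prop:one} for $n=1$.

\subsection{Hypersurfaces, $n\ge2$}

We claim that no function $s^{d_j}Y+o(s^{d_j})$ with $0\ne Y\in E_j$ is $N$-regular. Otherwise, choose $\theta$ with $Y(\theta)\ne0$. Since $d_j\le N-2$, some polynomial $p$ would satisfy
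\[
p(s)=s^{d_j}Y(\theta)+o(s^{d_j}),\qquad p(-s)=(-1)^js^{d_j}Y(\theta)+o(s^{d_j})
\]
as $s\downarrow0$. Then $d_j$ would be an integer of the same parity as $j$. By \eqref{eq:dl}, $j(j-1)/n$ would be even, contrary to the choice of $j$.

Corollary \ref{cor:mode}, applied to the zero solution, gives an admissible $u$ satisfying \eqref{eq:lead}. If $j=k$, the claim shows that $u$ is not $N$-regular. If $j>k$, use the corollary again to get $\tilde u=u+s^{d_j}Y+o(s^{d_j})$ with $0\ne Y\in E_j$. Both $u$ and $\tilde u$ satisfy \eqref{eq:lead}. Their difference is not $N$-regular, so at least one of them is not. This completes the proof of Proposition \ref{prop:one}.

\subsection{Uncountably many examples}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be given by Proposition \ref{prop:one}, and fix $l$ with $d_l>N-2$. Let $\|\cdot\|$ be the norm of $L^2(\Sn)$ and $\Pi$ the orthogonal projection onto $E_l$. Choose $s_i\downarrow0$ and write
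\[
s_i^{-d_l}\,\Pi u(s_i,\cdot)=\varrho_iZ_i,\qquad \varrho_i\ge0,\quad Z_i\in E_l,\quad\|Z_i\|=1 .
\]
Since $E_l$ is finite dimensional, we may assume that $Z_i\to Z$. For each $\mu\ge0$, Corollary \ref{cor:mode} gives an admissible solution
\[
u_\mu=u+\mu s^{d_l}Z+o(s^{d_l}).
\]
It differs from $u$ by $o(s^{N-2})$, so it satisfies \eqref{eq:lead} and is not $N$-regular. By Lemma \ref{lem:leading} and Proposition \ref{prop:regular}, its arrival time $U_\mu$ satisfies \eqref{eq:expansion} and is not $C^N$ near $0$. Moreover $s_i^{-d_l}\Pi u_\mu(s_i,\cdot)=(\varrho_i+\mu)Z_i+o(1)$, so
\begin{equation}\label{eq:invariant}
\mu=\lim_{i\to\infty}\Big(s_i^{-d_l}\|\Pi u_\mu(s_i,\cdot)\|-\varrho_i\Big).
\end{equation}

Suppose that $U_\mu$ and $U_\nu$ are not asymptotically distinct. The transformation relating them must match their unique maximum points. Hence, for some $\lambda>0$ and $R\in O(n+1)$,
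\[
U_\nu(0)-U_\nu(x)=\lambda^{-2}\big(U_\mu(0)-U_\mu(\lambda Rx)\big)\qquad\text{near }0 .
\]
For the support functions of the level sets, this says that $u_\nu(s,\theta)=u_\mu(\lambda s,R\theta)$ for small $s$. Comparing the norms of the leading terms in \eqref{eq:lead} gives $\lambda=1$. Since $\Pi$ commutes with $R$, \eqref{eq:invariant} now gives $\mu=\nu$.

Thus the functions $U_\mu$, $\mu\ge0$, are pairwise asymptotically distinct. Uncountably many of them can be defined with the same $s_0\in\{1,\frac12,\frac13,\dots\}$, so we may even take the same $T_0$ for all our examples.
\end{proof}

\begin{remark}\label{rem:better}
For $n=1$ we used only that $a=-k$, $k<b<c$ and $ab+bc+ca=-2$, with $m=a+b+c$. These conditions hold for $(a,b,c)=(-k,\,k+p,\,k+q)$ whenever $k^2-2=pq$ with integers $1\le p<q$. So Theorem \ref{thm:main} holds in the plane with $N=(k+p+q)^2$ for every such factorization. The stated value corresponds to $p=1$, and a smaller one is available whenever $k^2-2$ is composite. For example, when $k=4$ one can take $N=169$ in place of $361$.
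\end{remark}

\end{document}
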